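\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\head}[1]{\section*{\large{\textsf{#1}}}}
\newcommand{\subhead}[1]{\subsection*{\large{\textsf{#1}}}}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large{\bf \textsf{The Rate of Evolution of a Black Hole Interior Has a Local Holographic Dual in the Hydrodynamic Regime}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1truecm
\centerline{\textsf{ABSTRACT}}
\medskip

McInnes has given numerical evidence that the evolution of the geometry just inside an AdS$_5$-Kerr black hole is dual to the product of the temperature and the specific entropy of the boundary matter. We replace this qualitative correspondence by an equation, which holds point by point, at every fixed depth below the horizon, and away from equilibrium. The boundary matter may be in any slowly varying flow of the holographic conformal fluid, in any dimension $d\geq 3$. If $v$ is the volume density of an interior slice of constant mean curvature $K$, then $v\sqrt{K^2+d^2/L^2}$ equals $8\pi G$ times the local product of temperature and entropy density, up to terms of second order in gradients. We find these terms in closed form. They are due to curvature, vorticity and shear, and each coefficient has one sign throughout the interior. We derive a corresponding formula for the largest slices anchored outside the horizon, and apply the results to AdS$_5$-Kerr with two independent spins and to Bjorken flow.

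\newpage

\head{1. ``A Dictionary for the Interior'' ?}

The space inside a black hole goes on changing long after the exterior has become quiet. If the gauge-gravity duality reaches behind the horizon, then some property of the boundary matter must set the pace of this change. Which property is it?

McInnes \cite{mci} (see also \cite{mci2}) proposed that it is $\mathfrak{R}=\mathfrak{s}T/\hbar$, where $\mathfrak{s}$ is the entropy per unit mass and $T$ is the temperature. He compared $\mathfrak{R}$ with the logarithmic radial derivative of the volume of a slice of constant radius, just inside a singly rotating AdS$_5$-Kerr black hole. In the parameter ranges he sampled, the two rise and fall together. He left open the constant of proportionality, the dependence on the slicing, and the continuation to the deep interior. The comparison was also confined to exact equilibrium, whereas the plasmas which motivate it expand, shear and dissipate.

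We settle these questions for all states described by fluid/gravity duality. Let $v$ be the volume of an interior slice per unit volume of boundary \emph{spacetime}, and let $K$ be its mean curvature, so that $Kv$ is the rate of change of $v$ in proper time. Let $s$ be the local entropy density of the plasma and $L$ the AdS radius. We will show that, on slices of constant $K$,
\begin{equation}\label{main}
v\sqrt{K^2+\frac{d^2}{L^2}}\;=\;8\pi G\,Ts\left[1+\frac{2b^2}{d}\Big(c_{\cR}\,\cR+c_\omega\,\omega^2+c_\sigma\,\sigma^2\Big)+O(\epsilon^3)\right].
\end{equation}
Here $b=d/(4\pi T)$, $\epsilon$ is the size of gradients in units of the temperature, and $\cR$, $\omega^2$, $\sigma^2$ are the Weyl-covariant curvature, squared vorticity and squared shear of the flow. The coefficients are explicit functions of $K$, given in Section 3. \emph{The left side is a property of the interior, the right side is a property of the plasma at a single event, and no constant is left undetermined.}

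A good deal is known about interior volumes, mostly from studies of complexity. Stanford and Susskind \cite{ss} showed that the maximal volume in a static black hole grows at a rate of order $TS$. Couch, Eccles, Jacobson and Nguyen \cite{couch} traced this to the linear growth of the Killing norm below the horizon. Slices of constant mean curvature in static interiors were studied in \cite{bls,jmr}, and the special case of (\ref{main}) for a uniform brane is an elementary consequence of the geometry described there. There are results for homogeneous collapse \cite{cmm} and for stationary rotation \cite{chew,bal,bern}, including recent finite-size corrections to the complexity of formation for equal spins \cite{wu}. Closest in method is the work of Mezei \cite{mezei} and of Mezei and Virrueta \cite{mv}, who applied a long-wavelength expansion behind the horizon to the codimension-two surfaces that compute entanglement entropy. To our knowledge, a local formula for the interior volume of a general inhomogeneous, time-dependent flow has not been given before, nor have the corrections in (\ref{main}).

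Our input is the fluid/gravity expansion \cite{bhmr,blmms}. We assume that the spacetime is described by that expansion, in a sense stated in Section 3, and derive the rest. No interpretation in terms of complexity is needed. From now on $c=\hbar=k_{\textsf{B}}=L=1$, the bulk has dimension $d+1\geq4$, and $n=d-1$.

\head{2. The Interior Rate in Terms of Volume and York Time}

We must first decide what to measure. The uniform black brane shows the way. With its horizon at $\rho=1$, its metric is
\begin{equation}\label{brane}
\dd s^2=2\,\dd t\,\dd\rho-(\rho^2-\rho^{2-d})\,\dd t^2+\rho^2\,\dd\vec x^{\,2},
\end{equation}
and $8\pi G\,Ts=d/2$. Put $z=\rho^d$. A slice of constant $\rho<1$ has volume density and mean curvature
\begin{equation}\label{zero}
v_0=\sqrt{z(1-z)}=\tfrac12\sin(d\,\tau),\qquad
K_0=\frac{d\,(2z-1)}{2\sqrt{z(1-z)}}=d\cot(d\,\tau),
\end{equation}
where $\tau$ is proper time from the horizon and the normal points to the future. As $\rho$ falls from $1$ to $0$, $K_0$ falls from $+\infty$ to $-\infty$, and $\dd K_0/\dd\rho>0$ throughout.

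The logarithmic rate of change of the volume is $K_0$, and as a function of $\tau$ it is the same at all temperatures. \emph{It is a clock}, namely York time \cite{york}. This is why an equality was out of reach in \cite{mci}: the logarithmic derivative used there behaves as $-1/[2(r_{\textsf{H}}-r)]$ near any non-degenerate horizon, whatever the state. The information about the state lies in the amplitude of $v$.

We therefore define, on any spacelike slice,
\begin{equation}\label{Idef}
I\;=\;v\sqrt{K^2+d^2}.
\end{equation}
Near the horizon $I$ reduces to the rate $Kv$, and on a maximal slice it is $d\cdot v$. For the brane, $I=8\pi G\,Ts$ at all depths. There is a general reason to choose this combination. Along the geodesics normal to a slice in any vacuum solution, the Raychaudhuri and Gauss equations give $\ddot v+d^2v=-R_{\rm slice}\,v$, where dots denote proper time derivatives and $R_{\rm slice}$ is the intrinsic scalar curvature. Hence
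\begin{equation}\label{osc}
\frac{\dd I^2}{\dd\tau}=-R_{\rm slice}\,\frac{\dd v^2}{\dd\tau},
\end{equation}
and $I$ changes only to the extent that the slices are curved.

\head{3. About the Flowing Plasma}

We recall what we need from \cite{blmms}. The plasma lives on a boundary with metric $g_{\mu\nu}$. Its velocity $u^\mu$ and energy density $\varepsilon$ are the timelike eigenvector and the corresponding eigenvalue of the stress tensor (the Landau frame). The temperature and entropy density are defined from $\varepsilon$ by the equation of state:
\begin{equation}\label{eos}
\varepsilon=\frac{n}{16\pi G\,b^d},\qquad T=\frac{d}{4\pi b},\qquad s=\frac{1}{4G\,b^{n}},\qquad 8\pi G\,Ts=\frac{d}{2b^d}.
\end{equation}
Let $\theta=\nabla\cdot u$. The shear $\sigma_{\mu\nu}$ and vorticity $\omega_{\mu\nu}$ are the symmetric traceless and the antisymmetric parts of the transverse projection of $\nabla_\mu u_\nu$. We write $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$, $\omega^2=\omega_{\mu\nu}\omega^{\mu\nu}$, and
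\begin{equation}
\cR=R+2n\,\nabla\cdot\mathcal{A}-n(d-2)\mathcal{A}^2,\qquad
\mathcal{A}_\mu=u^\nu\nabla_\nu u_\mu-\frac{\theta}{n}\,u_\mu .
\end{equation}

The combinations $b^dv$, $b^2\cR$, $b^2\omega^2$ and $b^2\sigma^2$ are Weyl invariant. We may therefore do all derivations in the \emph{thermal frame}, with metric $b^{-2}g_{\mu\nu}$, in which $b=1$. There the equations of motion make $\mathcal{A}_\mu$ of second order in gradients, and energy conservation with $\eta/s=1/4\pi$ gives
\begin{equation}\label{theta}
\theta=\frac{2}{d}\,\sigma^2+O(\epsilon^3).
\end{equation}

Let $e^0=-u_\mu\dd x^\mu$ and $e^i$ form an orthonormal coframe on the boundary. The dual metric is
\begin{equation}\label{metric}
\dd s^2=2e^0\,(\dd\rho+B_ie^i)-A\,(e^0)^2+\gamma_{ij}\,e^ie^j .
\end{equation}
The lines of constant $x^\mu$ are ingoing null geodesics. As in \cite{entropy}, they pair bulk points with boundary events. The functions $A$, $B_i$, $\gamma_{ij}$ are given by a series in gradients which starts from (\ref{brane}) and is regular for $\rho>0$. Each term is a fixed function of $\rho$ multiplying a Weyl-covariant tensor built from the fluid data. On shell there is no such scalar or transverse vector at first order, and the only scalars at second order are $\cR$, $\omega^2$ and $\sigma^2$ (Section 2.2 of \cite{blmms}). Define
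\begin{equation}\label{wQ}
w=\sqrt{\det\gamma_{ij}},\qquad Q=-A\,w^2 .
\end{equation}
It follows that $B_i=O(\epsilon^2)$, that $w=\rho^n+O(\epsilon^2)$, and that $Q=z(1-z)+O(\epsilon^2)$. The second-order parts of $w$ and $Q$ are linear in the three scalars, with coefficients which do not depend on the flow.

By the \emph{hydrodynamic regime} we mean the following assumption about a family of spacetimes with $\epsilon\to0$.

\begin{quote}
Each boundary point is the centre of a coordinate ball of radius $1/\epsilon$ in which the thermal metric, its inverse and $u^\mu$ are bounded, and their $k$th derivatives are $O(\epsilon^k)$. On each compact range of $\rho>0$, the bulk metric differs from the series truncated at order $N$ by $O(\epsilon^{N+1})$. The $\rho$-derivatives of the remainder obey the same bound, and each $x$-derivative supplies one more power of $\epsilon$. All constants are uniform over the boundary.
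\end{quote}

\noindent Large AdS-Kerr black holes with fixed rotation parameters are exact examples \cite{blmms}. No symmetry is assumed in general. Our main result can now be stated in full.

\medskip
\noindent\emph{Fix any real $K$, and define $\rho\in(0,1)$ by}
\begin{equation}\label{rhoK}
\rho^d=\frac12\left(1+\frac{K}{\sqrt{K^2+d^2}}\right).
\end{equation}
\emph{For small $\epsilon$ there is an interior slice of constant mean curvature $K$ over each of these balls. Away from the edge it is independent of its boundary values to all orders in $\epsilon$, within the class specified in Section 4. Its volume density obeys (\ref{main}), with}
\begin{equation}\label{coeffs}
\begin{aligned}
c_{\cR}&=\frac{\rho^{2d-2}}{d-1}-\frac{\rho^{d-2}}{d-2},\qquad\qquad
c_\omega=-\frac{2\rho^{d-2}}{d-2}-\frac{1}{2\rho^2},\\[4pt]
c_\sigma&=\frac{1}{d-1}+\frac{2\rho^{d-2}}{d-2}+E(\rho),\qquad
E(\rho)=\int_\rho^\infty\frac{\xi^{d-3}(\xi-1)}{\xi^d-1}\,\dd\xi .
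\end{aligned}
\end{equation}

\medskip
\noindent The next two Sections contain the proof.

\head{4. The Slices in the Bulk}

A spacelike slice is transverse to the null lines, so it is locally a graph $\rho=\phi(x)$. Substituting this in (\ref{metric}) and taking the determinant, we find the exact expression
\begin{equation}\label{v}
v^2=Q+2w^2\,u^\mu\partial_\mu\phi-w^2\gamma^{ij}(B_i+\partial_i\phi)(B_j+\partial_j\phi),
\end{equation}
where $\partial_i$ denotes a frame derivative. The graph is spacelike when the right side is positive.

The bulk volume element is $w\,\dd\rho$ times that of the boundary, and $\rho$ decreases towards the future. The first variation of volume therefore gives the mean curvature of the graph as
\begin{equation}\label{H}
\cH[\phi]=\frac1w\left(-\frac{\partial v}{\partial\phi}+\nabla_\mu\frac{\partial v}{\partial(\partial_\mu\phi)}\right).
\end{equation}
Since $v$ is strictly concave in $\partial\phi$, this operator has the form $-a^{\mu\nu}\partial_\mu\partial_\nu\phi+\cdots$ with $a^{\mu\nu}$ positive definite. For constant $\phi=\rho$, equations (\ref{v}) and (\ref{H}) give
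\begin{equation}\label{level}
v^2=Q+O(\epsilon^4),\qquad \cH\,v=-\frac{Q'}{2w}+\theta\,w+O(\epsilon^3),
\end{equation}
where a prime denotes $\partial_\rho$. In particular $\cH=K_0(\rho)+O(\epsilon^2)$.

Now fix $K$, and let $\rho_K$ be the solution (\ref{rhoK}) of $K_0(\rho_K)=K$. Start from $\phi_1=\rho_K$, and define
\begin{equation}
\phi_{N+1}=\phi_N-\frac{\cH[\phi_N]-K}{K_0'(\rho_K)} .
\end{equation}
Each correction is slowly varying, so its derivatives affect $\cH$ only at the next order. By induction,
\begin{equation}\label{approx}
\cH[\phi_N]=K+O(\epsilon^{N+1}),\qquad \phi_N=\rho_K+O(\epsilon^2),\qquad \partial^k\phi_N=O(\epsilon^{2+k})\quad(k\geq1).
\end{equation}

\emph{An exact slice exists.} Let $D$ be one of our coordinate balls. The linearization of $\cH$ at $\phi_2$ is uniformly elliptic, with uniformly smooth coefficients. Its zeroth-order coefficient is $K_0'(\rho_K)+O(\epsilon)$, which is positive. With zero Dirichlet data, the maximum principle bounds its inverse in the supremum norm, independently of the size of $D$. Schauder estimates on unit balls \cite{gt} then bound the inverse from $C^{0,1/2}$ to $C^{2,1/2}$, uniformly in $\epsilon$. The contraction mapping theorem gives a solution of $\cH[\phi]=K$ within $O(\epsilon^3)$ of $\phi_2$ in $C^{2,1/2}(D)$.

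\emph{The boundary values do not matter.} Let $\phi$ be any spacelike solution on $D$, with values in a fixed compact subinterval of $(0,1)$ and with second derivatives bounded uniformly in $\epsilon$. Choose a smooth function $\chi(\epsilon x)\in[0,1]$ which vanishes for $|x|\leq 3/(4\epsilon)$ and equals $1$ on $\partial D$. Put $m=N+1\geq3$ and $\psi=\phi_N+\chi^m$. Then $\phi<\psi$ on $\partial D$.

Suppose that $\phi-\psi$ has a positive maximum $\delta$. At that point $\partial\phi=\partial\psi=O(\epsilon)$ and $\partial^2\phi\leq\partial^2\psi$. When the derivative arguments of $\cH$ are small, its derivative with respect to the value of $\phi$ exceeds some $c_0>0$, because $K_0'>0$. Ellipticity and (\ref{approx}) then give
\begin{equation}
K=\cH[\phi]\;\geq\;K+c_0(\delta+\chi^m)-C\left(\epsilon\chi^{m-1}+\epsilon^2\chi^{m-2}+\epsilon^m\right).
\end{equation}
By Young's inequality, $\delta=O(\epsilon^m)$. The function $\phi_N-\chi^m$ gives the opposite bound in the same way. Thus $\phi-\phi_N=O(\epsilon^{N+1})$ wherever $\chi=0$, for every $N$. Interpolating with the bound on second derivatives, and using the freedom to increase $N$, we obtain the same estimate for first derivatives on $|x|\leq1/(2\epsilon)$.

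We can now compute $I$. By (\ref{approx}), the slice has the same $v$ and the same mean curvature, up to $O(\epsilon^3)$, as the surface of constant $\rho$ through the same point. On that surface, (\ref{level}) gives
\begin{equation}\label{master}
\frac{I^2}{d^2}=Q+\left(\frac{Q'}{2d\,w}-\frac{\theta\,w}{d}\right)^2+O(\epsilon^3).
\end{equation}
At zeroth order the right side is $z(1-z)+(\tfrac12-z)^2=\tfrac14$. \emph{This does not depend on $\rho$}, so the second-order displacement of the slice drops out, and we may evaluate (\ref{master}) at $\rho_K$. By Section 3 we must have
\begin{equation}\label{ansatz}
\frac{I^2}{d^2}=\frac14+\frac1d\Big(c_{\cR}\,\cR+c_\omega\,\omega^2+c_\sigma\,\sigma^2\Big)+O(\epsilon^3),
\end{equation}
with three functions of $\rho$ which are the same for all flows. Taking the square root and restoring $b$ gives (\ref{main}).

The same reasoning answers the question about other slicings. On \emph{any} slowly varying graph with values in a compact subinterval of $(0,1)$, $v$ and $\cH$ are within $O(\epsilon)$ of $v_0(\phi)$ and $K_0(\phi)$. So $I=8\pi G\,Ts\,[1+O(\epsilon)]$ on all such slices.

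\head{5. $I$ as a Function of Curvature, Vorticity and Shear}

Because the three functions are universal, they are fixed by any flows on which the three scalars are linearly independent. In this Section we drop terms of third order.

\subhead{5.1 \ \ $I$ as a Function of $\cR$ and $\omega^2$}

For the AdS-Kerr black holes, $u^\mu$ is a unit Killing vector in the thermal frame, so $\theta=\sigma^2=0$. Their exact metric is (equation (1.4) of \cite{blmms})
\begin{equation}\label{kerrfluid}
\dd s^2=-2u_\mu\dd x^\mu\dd\rho+\left[\rho^2g_{\mu\nu}+2u_\mu\mathcal{S}_{\nu\lambda}u^\lambda-\omega_\mu{}^\lambda\omega_{\lambda\nu}+\frac{\rho^2u_\mu u_\nu}{\det(\rho\,\delta^\alpha_\beta-\omega^\alpha{}_\beta)}\right]\dd x^\mu\dd x^\nu ,
\end{equation}
where $\mathcal{S}_{\mu\nu}=(R_{\mu\nu}-Rg_{\mu\nu}/2n)/(d-2)$. The Raychaudhuri equation for $u^\mu$ gives $R_{\mu\nu}u^\mu u^\nu=\omega^2$. Set
\begin{equation}\label{kmu}
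k=2\mathcal{S}_{\mu\nu}u^\mu u^\nu=\frac{\cR}{n(d-2)}+\frac{2\omega^2}{d-2},\qquad \mu=\frac{\omega^2}{2\rho^2}.
\end{equation}
From (\ref{kerrfluid}) we read off $w=\rho^n(1+\mu)$ and $A=\rho^2+k-\rho^{2-d}(1-\mu)$. Hence
\begin{equation}\label{Qrot}
Q=z(1-z)+\delta Q,\qquad \delta Q=-k\,z^{2-2/d}+\mu\,z(1-2z).
\end{equation}
Now $Q'/(2d\,w)=\tfrac12(1-\mu)\,\partial_zQ$ and $z\,\partial_z\mu=-2\mu/d$. Equation (\ref{master}) becomes
\begin{equation}
\begin{aligned}
\frac{I^2}{d^2}-\frac14&=\delta Q+\tfrac12(1-2z)\,\partial_z\delta Q-\tfrac12(1-2z)^2\mu\\
&=-\frac1d\Big\{k\,\rho^{d-2}\big[n-(d-2)z\big]+\mu\,(1-2z)^2\Big\}.
\end{aligned}
\end{equation}
The static black hole has $\omega^2=0$ and $\cR\neq0$, while the rotating ones have $\omega^2\neq0$. So we may insert (\ref{kmu}) and compare coefficients with (\ref{ansatz}). This gives $c_{\cR}$ and $c_\omega$ as in (\ref{coeffs}).

Equation (\ref{osc}) provides a check. The Kaluza-Klein formula for the leading-order induced metric gives $R_{\rm slice}=\rho^{-2}(\cR-\omega^2/z)$ for these flows. So (\ref{osc}) requires $d\,\partial_zc_{\cR}=(2z-1)/\rho^2$ and $d\,\partial_zc_\omega=(1-2z)/(z\rho^2)$. Both relations hold.

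\subhead{5.2 \ \ $I$ as a Function of $\sigma^2$}

Next take a homogeneous fluid at rest in an anisotropic universe. The thermal metric is $-\dd t^2+a(t)^2\sum_ie^{2\bar\beta_i(t)}\dd x_i^2$, with $\sum_i\bar\beta_i=0$. The eigenvalues of the shear are $\sigma_i=\partial_t\bar\beta_i$, and $\theta=n\,\partial_ta/a$ is given by (\ref{theta}). Here $\omega^2=0$ and $\cR=\sigma^2$, so this flow determines $c_{\cR}+c_\sigma$.

The bulk metric is $2\,\dd t\,\dd\rho-A\,\dd t^2+\Sigma^2\sum_ie^{2\beta_i}\dd x_i^2$, with $\sum_i\beta_i=0$, so that $w=(\Sigma/a)^n$. We need three of the Einstein equations (see \cite{cy} for this formulation):
\begin{align}
\partial_t(\Sigma^n\beta_i')+\big[\Sigma^n(\partial_t\beta_i+A\beta_i')\big]'&=0,\label{E1}\\
n\,\Sigma''+\Sigma\textstyle\sum_i\beta_i'^{\,2}&=0,\label{E2}\\
\big[\Sigma^{n-1}(2\,\partial_t\Sigma+A\Sigma')\big]'&=d\,\Sigma^n.\label{E3}
\end{align}
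At first order, (\ref{E1}) says that $\rho^n(\sigma_i+A\beta_i')$ is independent of $\rho$. Regularity at $\rho=1$ fixes its value to be $\sigma_i$, so
\begin{equation}
\beta_i'=\sigma_if,\qquad f=\frac{1-\rho^n}{\rho\,(\rho^d-1)} .
\end{equation}
Since $\partial_tw$ is of third order, (\ref{E3}) integrates to
\begin{equation}\label{ydef}
A\,w'+2\theta\rho^n=n(y-1),\qquad y'=d\,w,\qquad y=z+O(\epsilon^2).
\end{equation}
The constant of integration is contained in $y$. Define $Z=nw^2/w'$. Then (\ref{E2}) gives $Z'=y'+\sigma^2\rho^{d+1}f^2/n$, and therefore
\begin{equation}\label{Qshear}
Q=(1-y)Z+\frac{2\theta}{n}\,\rho^{2d-1},\qquad Z=y+\sigma^2\zeta,\qquad
\partial_z\zeta=\frac{(1-\rho^n)^2}{d\,n\,(1-z)^2}.
\end{equation}

The constant in $\zeta$ is fixed by our definition of temperature. At large $\rho$, (\ref{E2}) gives
\[
w=\rho^n\left[1-\frac{\sigma^2}{2\rho^2}+O(\rho^{-d-1})\right],
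\]
with the usual choice of origin for $\rho$. As $d\geq3$, the expansion of $Z$ has no constant term. By (\ref{ydef}), a constant term in $y$ would shift the coefficient of $\rho^{2-d}$ in $A$. That coefficient measures the energy density, which (\ref{eos}) has already fixed. So $\zeta$ has no constant term at large $\rho$, and
\begin{equation}\label{zeta}
\zeta=\frac{(1-\rho^n)^2}{d\,n\,(1-z)}+\frac2d\left[\frac{\rho^{d-2}}{d-2}+E(\rho)\right].
\end{equation}
One verifies this by differentiation, noting that $\zeta$ is a multiple of $\rho^{d-2}$ plus $O(1/\rho)$ at infinity.

It is now convenient to use $y$ as the radial variable, because $Q'/(2d\,w)=\tfrac12\partial_yQ$. We have $Q=y(1-y)+\delta Q$, with $\delta Q=\sigma^2(1-y)\zeta+(2\theta/n)\,y^{2-1/d}$, and we may put $y=z$ in terms of second order. Equation (\ref{master}) gives
\begin{equation}
\begin{aligned}
\frac{I^2}{d^2}-\frac14&=\delta Q+(1-2z)\left(\tfrac12\partial_z\delta Q-\frac{\theta\rho^n}{d}\right)\\
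&=\frac{\sigma^2}{2}\Big[\zeta+(1-2z)(1-z)\,\partial_z\zeta\Big]+\frac{\theta\rho^n}{n}\\
&=\frac{\sigma^2}{d}\left[\frac{1+\rho^{2n}}{n}+\frac{\rho^{d-2}}{d-2}+E(\rho)\right].
\end{aligned}
\end{equation}
The last step uses (\ref{theta}), (\ref{Qshear}) and (\ref{zeta}). The final bracket is $c_{\cR}+c_\sigma$. Subtracting $c_{\cR}$ gives $c_\sigma$ as in (\ref{coeffs}), and the proof is complete.

Three features of the answer deserve mention. First, $c_{\cR}<0$, $c_\omega<0$ and $c_\sigma>0$ at every depth. With the energy density and the other two scalars held fixed, \emph{vorticity slows the evolution of the interior and shear hastens it.}

Second, the dictionary can be read backwards. The functions $1$, $c_{\cR}$, $c_\omega$, $c_\sigma$ are linearly independent: only $c_\omega$ is unbounded as $\rho\to0$, only $c_\sigma$ among the others is not a polynomial, and $c_{\cR}$ is not constant. So the values of $I$ at four suitable depths on one ingoing ray determine $Ts$, $\cR$, $\omega^2$ and $\sigma^2$ at the boundary end of the ray, to the accuracy of (\ref{main}).

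Third, by (\ref{theta}) the shear term is a multiple of the rate of entropy production. It is therefore a divergence, and its integral depends only on the ends of the flow.

\head{6. Dynamics of the Largest Slices}

So far our slices have stayed inside the black hole. One may also anchor a slice outside the horizon and make it as large as possible, as in \cite{ss}. We now show that the same local density controls that problem.

Let the boundary have compact spatial sections without boundary, labelled by $t$. Assume that $t$ is the time coordinate in the charts of Section 3, and that $-g^{tt}$ is bounded below by a positive constant in the thermal frame. Let $\cU$ be the slab $t_1\leq t\leq t_2$, and let $S(t)$ be the flux of $su^\mu$ through a section. Put $\rho_f=2^{-1/d}$, and fix constants $0<\rho_-<\rho_f$ and $\rho_+>1$.

Define $V_{\max}$ as the supremum of the volumes of piecewise smooth spacelike graphs over $\cU$, with $\rho_-\leq\phi\leq\rho_+$, which end at $t=t_2$ on a given slowly varying cutoff $\phi=\rho_c\in[1,\rho_+]$. The other end is free. The competing slices may cross the horizon and may vary rapidly. The bound $\rho_-$ only keeps them away from the singularity, where the expansion fails. We claim that
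\begin{equation}\label{Vmax}
\begin{aligned}
V_{\max}={}&\frac{8\pi G}{d}\int_{\cU}\dd^dx\sqrt{-g}\;Ts\left[1-\frac{2^{2/d-1}\,b^2}{d-2}\left(\frac{\cR}{d-1}+2\omega^2\right)+O(\epsilon^3)\right]\\
&+O\big(G\,S(t_1)+G\,S(t_2)\big),
\end{aligned}
\end{equation}
\emph{with constants which do not depend on the duration $t_2-t_1$.} They do depend on $\rho_\pm$.

For the upper bound we use a calibration, in the spirit of \cite{hh,couch}. Work in the thermal frame and put $v_*(x)=\sqrt{Q(\rho_f,x)}$. From $v\leq\tfrac12v_*+v^2/(2v_*)$ and (\ref{v}),
\begin{equation}\label{amgm}
v\;\leq\;v_*+\frac{Q(\phi,x)-Q(\rho_f,x)}{2v_*}+\frac{w^2}{v_*}\,u^\mu\partial_\mu\phi .
\end{equation}
We have $Q=\tfrac14-(z-\tfrac12)^2+O(\epsilon^2)$, and the $\rho$-derivative of the error is also $O(\epsilon^2)$. So the middle term is at most $-c_1(\phi-\rho_f)^2+C\epsilon^2|\phi-\rho_f|$, for some $c_1>0$.

For the last term, define $j(\rho,x)=v_*^{-1}\int_{\rho_f}^{\rho}w^2\,\dd\rho$. Then
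\begin{equation}
\frac{w^2}{v_*}\,u^\mu\partial_\mu\phi=\nabla_\mu\big[j(\phi,x)\,u^\mu\big]-j\,\theta-u^\mu\partial_\mu j\big|_\rho .
\end{equation}
The final two terms are again bounded by $C\epsilon^2|\phi-\rho_f|$. Completing the square in $\phi-\rho_f$, we find
\begin{equation}\label{calib}
v\;\leq\;v_*+\nabla_\mu(j\,u^\mu)+C\epsilon^4 .
\end{equation}
Since $j$ is bounded, and $s=1/(4G)$ in this frame, the divergence integrates to a quantity of order $G\,S(t_1)+G\,S(t_2)$.

For the lower bound, take $\phi=\max\{\rho_f,\phi_c\}$, where $1/\phi_c=1/\rho_c+(t_2-t)/u^t$. The region where $\phi=\phi_c$ has bounded duration. There $\partial_\mu\phi=\phi^2\partial_\mu t/u^t+O(\epsilon)$, and (\ref{v}) gives
\begin{equation}
\frac{v^2}{w^2}=\phi^{2-d}-\frac{g^{tt}\,\phi^2}{(u^t)^2}+O(\epsilon)\;>\;0 .
\end{equation}
So this graph is spacelike. Elsewhere $v=v_*+O(\epsilon^4)$, and the integral of $v_*$ over the omitted region is of order $G\,S(t_2)$. Thus $V_{\max}$ is the integral of $v_*+O(\epsilon^4)$, up to the end terms.

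Finally, the surface $\rho=\rho_f$ has mean curvature $O(\epsilon^2)$, so $v_*$ is $I/d$ at $z=\tfrac12$, up to $O(\epsilon^3)$. There (\ref{coeffs}) gives the coefficients of $\cR$ and $\omega^2$ shown in (\ref{Vmax}). By (\ref{theta}), the shear term can be absorbed in the end terms and the $O(\epsilon^3)$ error. This proves (\ref{Vmax}).

The leading term of (\ref{Vmax}) dominates the end terms as soon as the duration is long compared with $1/T$. The second-order terms do so only for much longer flows, such as stationary ones. On a flat boundary the leading term has a simple meaning. The growth rate, averaged over hydrodynamic times, is
\begin{equation}
\frac{8\pi G}{d-1}\int\varepsilon\;\dd^nx=\frac{8\pi G}{d-1}\int\Big[T^{tt}-Ts\,\big((u^t)^2-1\big)\Big]\dd^nx .
\end{equation}
So the total energy is not what sets the rate. \emph{Energy held in the motion of the fluid builds interior volume only after it has been turned into heat.}

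\head{7. AdS$_5$-Kerr and the Expanding Plasma}

We return to the black hole of \cite{mci}, now allowing two rotation parameters $0\leq a_1,a_2<1$ \cite{hht}. In Boyer-Lindquist coordinates, put $\Xi_i=1-a_i^2$ and
\begin{equation}
q=a_1^2\cos^2\vartheta+a_2^2\sin^2\vartheta,\qquad
U=2Mr^2-(r^2+a_1^2)(r^2+a_2^2)(1+r^2).
\end{equation}
The bulk volume element is $r(r^2+q)$ times the boundary measure $\sin\vartheta\cos\vartheta/(\Xi_1\Xi_2)$, and $g^{rr}=-U/[r^2(r^2+q)]$. So a slice of constant $r$ has, exactly,
\begin{equation}\label{kerrexact}
v^2=(r^2+q)\,U,\qquad Kv=-\frac{U'}{2r}-\frac{U}{r^2+q},
\end{equation}
where the prime now denotes $\partial_r$. With $P=(r_{\textsf{H}}^2+a_1^2)(r_{\textsf{H}}^2+a_2^2)$, the surface gravity is $-U'(r_{\textsf{H}})/(2P)$ and the horizon area is $2\pi^2P/(r_{\textsf{H}}\Xi_1\Xi_2)$. Let $I_{\rm tot}$ be the integral of $I$ over the three-sphere, and let $\mathcal{M}$ be the mass. Since $U(r_{\textsf{H}})=0$, we obtain
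\begin{equation}\label{horizon}
\lim_{r\to r_{\textsf{H}}}\frac{I_{\rm tot}}{8\pi G\,\mathcal{M}}=\frac{T_{\textsf{H}}S}{\mathcal{M}}=\mathfrak{R}.
\end{equation}
This is the exact form of the correspondence proposed in \cite{mci}. It holds at every non-zero temperature and for all spins.\footnote{Both sides scale in the same way under a change in the normalization of time or in the definition of $\mathcal{M}$, so the choices discussed in \cite{mci} do not affect it.} By itself it is an instance of the near-horizon behaviour noted in \cite{couch}. What (\ref{main}) adds is its continuation into the deep interior.

Comparing (\ref{kerrexact}) with Section 5.1, we identify $b^{-4}=2M$, $\omega^2=2q$ and $\cR=6(1+\alpha-3q)$, where $\alpha=a_1^2+a_2^2$. The averages over the sphere are $\langle\omega^2\rangle=\alpha$ and $\langle\cR\rangle=6-3\alpha$. The exact value of $I$ at the horizon is
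\[
-\frac{U'(r_{\textsf{H}})}{2r_{\textsf{H}}}=4M\left[1-\tfrac12(1+\alpha)\,b^2+O(b^4)\right],
\]
and this agrees with (\ref{main}) at $\rho=1$. Dividing by it, we find on the slice of constant mean curvature $K$, at fixed $a_1,a_2$ and large $r_{\textsf{H}}$,
\begin{equation}\label{kerrdepth}
\frac{I_{\rm tot}}{8\pi G\,\mathcal{M}}=\mathfrak{R}\left\{1-\frac{1-\rho^2}{2r_{\textsf{H}}^2}\left[2\rho^4+2\rho^2-1-\alpha\,\frac{2\rho^6+2\rho^4+\rho^2-1}{2\rho^2}\right]+O(r_{\textsf{H}}^{-3})\right\},
\end{equation}
with $\rho$ given by (\ref{rhoK}). For the largest slices, (\ref{Vmax}) gives the late-time average growth rate
\begin{equation}\label{kerrmax}
2\pi G\,T_{\textsf{H}}S\left[1-\frac{\sqrt2-1}{2r_{\textsf{H}}^2}\left(1-\frac{a_1^2+a_2^2}{\sqrt2}\right)+O(r_{\textsf{H}}^{-3})\right].
\end{equation}
A singly rotating black hole of large size therefore always falls short of the black brane value $2\pi G\,T_{\textsf{H}}S$. With two spins, it exceeds that value when $a_1^2+a_2^2>\sqrt2$. This does not conflict with the signs found in Section 5, since the comparison is now at fixed $T_{\textsf{H}}S$, and rotation also changes $\cR$.

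A more realistic model of a heavy-ion collision is Bjorken flow \cite{bj}, which is not stationary at all. Here $d=4$, $b=1/(\pi T)$, $\omega^2=0$, and $\cR=\sigma^2=2/(3\tau_{\textsf{B}}^2)$, where $\tau_{\textsf{B}}$ is the proper time of the plasma. The integral $E$ is elementary, and (\ref{main}) becomes
\begin{equation}
\begin{aligned}
I=8\pi G\,Ts\bigg\{1+\frac{1}{3(\pi T\tau_{\textsf{B}})^2}\bigg[&\frac{1+\rho^6}{3}+\frac{\rho^2}{2}+\frac14\ln\frac{(1+\rho)^2}{1+\rho^2}+\frac12\arctan\frac1\rho\bigg]\\
&+O\big((T\tau_{\textsf{B}})^{-3}\big)\bigg\}.
\end{aligned}
\end{equation}
At late times $s\,\tau_{\textsf{B}}$ is constant and $T\propto\tau_{\textsf{B}}^{-1/3}$. So the interior volume per unit rapidity and transverse area grows as $\tau_{\textsf{B}}^{2/3}$, at every depth.

\head{8. Conclusion: What the Interior Records}

The evidence in \cite{mci} pointed to the right boundary quantity. When the logarithmic derivative used there is replaced by $I$, the correspondence becomes an equality. In the hydrodynamic regime it holds locally, at each depth, and without equilibrium. The interior volume records the spacetime integral of $Ts$, and the way in which $I$ varies with depth records the curvature, vorticity and shear of the flow.

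The limits of the result should be kept in view. It concerns the uncharged fluid dual to Einstein gravity, and it assumes the validity of the gradient expansion. The error estimate holds at each fixed $K$, and we do not claim that it is uniform as $K\to\pm\infty$. Indeed $c_\omega$ diverges as $\rho\to0$, which signals that vorticity ceases to be a small effect when $\rho\sim b\,\omega$. The ultra-vortical black holes of \cite{mci}, whose horizons are small, are covered only by the exact relations (\ref{kerrexact}) and (\ref{horizon}). Finally, we have identified the dual of the interior rate as a thermodynamic quantity. Whether that quantity also measures the speed of evolution of the boundary state vector, as McInnes suggests, is a separate question about the field theory. Equation (\ref{main}) gives three definite coefficients against which any proposed measure of that speed can be tested.

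\end{document}
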